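\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\Lambda_{\delta}}
\newcommand{\sn}{\mathbb{S}^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the shape and the jumps of interaction laws without gap for a non-local approximation of the total variation}
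\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local functionals of Brezis and Nguyen converge to a multiple of the total variation, both pointwise on smooth functions and in the sense of Gamma-convergence. Antonucci, Gobbino and Picenni found a class of continuous piecewise affine interaction laws for which there is no gap between the two limits.

We prove that a law without gap can be prescribed arbitrarily on any compact interval where it is positive. In particular, it can be discontinuous. Its jumps, however, are controlled by its behavior at the origin:
\[
\sum_{t>0}\frac{\varphi(t^{+})-\varphi(t)}{t^{2}}\leq\frac{\pi^{2}}{4}\,\limsup_{t\to0^{+}}\frac{\varphi(t)}{t^{2}},
\]
and the constant $\pi^{2}/4$ is optimal. The proofs rest on a necessary and sufficient condition for the absence of the gap, valid for every law and in every dimension.

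\medskip
\noindent{\bf Mathematics Subject Classification:} 26B30, 46E35, 49J45.
\end{abstract}

\section{Introduction}

Given an open set $\Omega\subseteq\re^{d}$, a measurable function $u:\Omega\to\re$ and $\delta>0$, H.~Brezis and H.-M.~Nguyen~\cite{BN} considered the energy
\[
\ld(\varphi,u,\Omega):=\iint_{\Omega^{2}}\varphi\left(\frac{|u(y)-u(x)|}{\delta}\right)\frac{\delta}{|y-x|^{d+1}}\,dx\,dy.
\]
We adopt the terminology of~\cite{AGP}, where $\varphi$ is called the interaction law.

\begin{defn}[Admissible interaction laws]
A nonzero function $\varphi:[0,+\infty)\to[0,+\infty)$ belongs to $\cA$ if it is bounded, nondecreasing and lower semicontinuous, has finitely many discontinuities, and satisfies $\varphi(t)=O(t^{2})$ as $t\to0^{+}$.
\end{defn}

The simplest examples are the steps $\varphi_{k}$ and the ramps $\rho_{a,b}$ (with $0<a<b$):
\[
\varphi_{k}:=\mathbf{1}_{(k,+\infty)},\qquad\rho_{a,b}(t):=\min\{(t-a)_{+},b-a\}.
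\]
Every $\varphi\in\cA$ is left-continuous, so $\varphi(t)$ is the mass that the Stieltjes measure $d\varphi$ gives to $(0,t)$. We set
\[
N(\varphi):=\int_{0}^{+\infty}\frac{\varphi(t)}{t^{2}}\,dt=\int_{0}^{+\infty}\frac{d\varphi(t)}{t},\qquad G_{d}:=\int_{\sn}|\sigma_{1}|\,d\sigma.
\]

\paragraph{\textmd{\textit{Previous literature}}}

By~\cite{BN}, the pointwise limit of $\ld$ on $C^{1}_{c}(\re^{d})$ is $G_{d}N(\varphi)$ times the total variation. The Gamma-limit carries an additional factor $K_{d}(\varphi)\in(0,1]$, the \emph{shape factor}. We say that $\varphi$ has \emph{no gap} if $K_{d}(\varphi)=1$.

Nguyen~\cite{Ng} discovered that $\varphi_{1}$ has a gap, and the value $K_{d}(\varphi_{1})=\log2$ was established in~\cite{AGMP}. Brezis and Nguyen expected a gap for every law. This was disproved by C.~Antonucci, M.~Gobbino and N.~Picenni~\cite[Theorems~1.3 and~1.4]{AGP}, who showed that
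\begin{itemize}
\item the supremum of $K_{d}$ over piecewise constant laws is $1$,
\item a continuous law that is affine in $[2^{z-1},2^{z}]$ for every $z\in\z$ has no gap.
\end{itemize}
Later work concerns exponents $p>1$~\cite{BN-p}, non-monotone laws on the line~\cite{BN-1}, and related functionals of weak type~\cite{GP,LYYYZ}. We know of no published progress on the following two questions.

\begin{quest}[{see the comment after~\cite[Open Problem~2]{BN}}]\label{Q1}
Which laws have no gap?
\end{quest}

\begin{quest}[{see~\cite[Section~6]{AGP}}]\label{Q2}
Can a law without gap be discontinuous?
\end{quest}

\paragraph{\textmd{\textit{Our results}}}

All statements hold in every dimension $d$. For $\varphi\in\cA$ we set
\[
\cJ(\varphi):=\sum_{t>0}\frac{\varphi(t^{+})-\varphi(t)}{t^{2}},\qquad\alpha(\varphi):=\limsup_{t\to0^{+}}\frac{\varphi(t)}{t^{2}}.
\]
The answer to Question~\ref{Q2} is positive, and we find the best bound for the jumps in terms of $\alpha(\varphi)$.

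\begin{thm}[Optimal bound for the jumps]\label{thm:jumps}\mbox{}
\begin{enumerate}
\item[(1)] Every $\varphi\in\cA$ without gap satisfies $\cJ(\varphi)\leq\dfrac{\pi^{2}}{4}\,\alpha(\varphi)$.
\item[(2)] For every $c\in(0,\pi^{2}/4)$ there is $\varphi\in\cA$ without gap such that $\cJ(\varphi)>c\,\alpha(\varphi)$.
\end{enumerate}
\end{thm}

Thus every discontinuous law that is $o(t^{2})$ at the origin has a gap. In particular, the supremum over piecewise constant laws in~\cite{AGP} is not attained.

Away from zero and infinity, on the other hand, the absence of the gap puts no restriction on a law.

\begin{thm}[Laws of arbitrary shape]\label{thm:shape}
Let $\psi\in\cA$, and let $0<a<b$ be such that $\psi(a)>0$.

Then there is $\varphi\in\cA$ without gap such that $\varphi=\psi$ in $[a,b]$.
\end{thm}

The assumption $\psi(a)>0$ cannot be dropped, by Theorem~\ref{thm:jumps} with $\psi=\varphi_{1}$ and $[a,b]=[1/2,2]$. Next we give explicit examples. When there are no jumps, the first statement below is~\cite[Theorem~1.4]{AGP}.

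\begin{thm}[Explicit discontinuous laws]\label{thm:explicit}\mbox{}
\begin{enumerate}
\item[(1)] Let $\varphi\in\cA$ be affine with slope $\sigma_{z}$ in $(2^{z-1},2^{z})$, and let $J_{z}\geq0$ be its jump at $2^{z}$, for every $z\in\z$. If
\[
\sigma_{z}\geq2^{z}\sum_{y\geq z}4^{-y}J_{y}\qquad\forall z\in\z,
\]
then $\varphi$ has no gap.
\item[(2)] The law $\psi_{J}(t):=\min\{t^{2},1\}+J\varphi_{1}(t)$ has no gap if $0\leq J\leq2\log2$, and has a gap if $J>\pi^{2}/4$.
\end{enumerate}
\end{thm}

All these results come from a criterion that addresses Question~\ref{Q1}.

\begin{defn}[Profiles]
A \emph{profile} is a nondecreasing function $X:\re\to\re$ such that $X(s)-s$ is periodic. We write $\av{\cdot}$ for the mean in $s$ over a period, and $D_{t}(s):=X(s+t)-X(s)$. A profile is \emph{nondegenerate} if $D_{t}\geq ct$ for some $c>0$ and all $t>0$. It is \emph{regular} if in addition it is Lipschitz continuous. For a nondegenerate profile we set
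\[
F_{X}(t):=\av{\log\frac{D_{t}}{t}},\qquad\Delta(\varphi,X):=\int_{0}^{+\infty}F_{X}'(t)\,d\varphi(t),
\]
where $F_{X}'$ is the right derivative (see Lemma~\ref{lemma:log}).
\end{defn}

\begin{thm}[Characterization by periodic profiles]\label{thm:formula}
For every $\varphi\in\cA$ we have
\[
K_{d}(\varphi)=1+\frac{1}{N(\varphi)}\inf\{\Delta(\varphi,X):X\text{ regular profile}\},
\]
and the infimum over nondegenerate profiles is the same. In particular, $\varphi$ has no gap if and only if $\Delta(\varphi,X)\geq0$ for every regular profile $X$.
\end{thm}

Two limitations should be stated. This criterion is an infinite family of inequalities, not a closed-form condition on $\varphi$. Moreover, the laws that approach $\pi^{2}/4$ in Theorem~\ref{thm:jumps} have many jumps, and we do not determine the exact threshold for a single jump.

\paragraph{\textmd{\textit{Overview of the technique}}}

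\begin{itemize}
\item \emph{Passing to the inverse function.} As in~\cite{AGMP,AGP}, slicing and rearrangement reduce the problem to monotone functions of one variable. Their energy is a mean of logarithms of increments of the inverse. This is a continuous form of the logarithmic sums in~\cite[Section~3]{AGP}.
\item \emph{Ptolemy's identity.} Applied to four points of a profile at all dyadic scales, it bounds $F_{X}'(1)$ from below. This gives the explicit examples.
\item \emph{Plateaus.} Two plateaus of length $L$ at vertical distance $t$ allow a competitor to save about $JL^{2}/(2t^{2})$, if the law has a jump $J$ at $t$. When $\varphi(t)\sim t^{2}$ at the origin, the least cost of a plateau is $\pi^{2}L^{2}/8$, the energy of a hole in Dyson's logarithmic gas~\cite{Dyson}. Comparing the two gives $\pi^{2}/4$.
\item \emph{Cancellation.} A Calder\'on--Zygmund stopping argument splits the possible saving into a part due to plateaus and an antisymmetric part. The latter becomes negligible when the jumps are suitably spread over $1,\ldots,n$.
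\end{itemize}

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:prelim} states the two results that we quote. Section~\ref{sec:profiles} expresses the shape factor through profiles, and Section~\ref{sec:tele} exploits Ptolemy's identity. Section~\ref{sec:plateaus} estimates the cost of plateaus, and Section~\ref{sec:comp} applies these estimates to profiles. The main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} contains complements and an open problem.

\section{Preliminary results}\label{sec:prelim}

\begin{thmbibl}[{Gamma-convergence, \cite[Theorem~1]{BN}}]\label{thm:BN}
Let $\varphi\in\cA$, and let $\Omega$ be either $\re^{d}$ or a ball.

Then $\ld(\varphi,\cdot,\Omega)$ Gamma-converges in $L^{1}(\Omega)$, as $\delta\to0^{+}$, to $G_{d}N(\varphi)K_{d}(\varphi)$ times the total variation in $\Omega$, where $K_{d}(\varphi)\in(0,1]$ does not depend on $\Omega$.
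\end{thmbibl}

Let $v^{*}$ denote the nondecreasing rearrangement of a function $v$ on a bounded interval $I$. The next inequality goes back to~\cite{GR}. We quote it from~\cite[Theorem~2.4]{AGMP}.

\begin{thmbibl}[Rearrangement]\label{thm:GR}
Let $v:I\to\z$ be measurable with finite image, and let $k$ be a positive integer.

Then $\Lambda_{1}(\varphi_{k},v,I)\geq\Lambda_{1}(\varphi_{k},v^{*},I)$.
\end{thmbibl}

It follows that, for all bounded measurable $v:I\to\re$, all $\varphi\in\cA$ and all $\delta>0$,
\begin{equation}\label{eq:rearr}
\ld(\varphi,v,I)\geq\ld(\varphi,v^{*},I).
\end{equation}
Indeed, by scaling and superposition it suffices to consider $\delta=1$ and $\varphi=\varphi_{1}$. Put $v_{k}:=\lfloor kv\rfloor$. If $|v_{k}(y)-v_{k}(x)|>k$, then $|v(y)-v(x)|>1$. Hence Theorem~\ref{thm:GR} gives $\Lambda_{1}(\varphi_{1},v,I)\geq\Lambda_{1}(\varphi_{1},v_{k}^{*}/k,I)$. Since $v_{k}^{*}/k\to v^{*}$, we conclude by Fatou's lemma.

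\section{A minimum problem for periodic profiles}\label{sec:profiles}

Let $X$ be a profile with period $T$, and let $U(x):=\sup\{s:X(s)\leq x\}$ be its inverse. Then $U$ is a profile with period $T$, and every profile agrees almost everywhere with such an inverse. For $t>0$ we set
\[
\Phi_{X}(t):=\frac{1}{T}\int_{0}^{T}dx\int_{x}^{+\infty}\frac{\varphi_{t}(U(y)-U(x))}{(y-x)^{2}}\,dy\in[0,+\infty].
\]
This function is nonincreasing and right-continuous. We define
\[
E(\varphi,X):=\int_{0}^{+\infty}\Phi_{X}\,d\varphi=\frac{1}{T}\int_{0}^{T}dx\int_{x}^{+\infty}\frac{\varphi(U(y)-U(x))}{(y-x)^{2}}\,dy,
\]
and we call $m(\varphi)$ the infimum of $E(\varphi,X)$ over all profiles.

\begin{lemma}[Logarithmic representation]\label{lemma:log}
Let $0<a<b$, and assume that $\Phi_{X}(a)<+\infty$.

Then $D_{a}>0$ almost everywhere, and
\begin{equation}\label{eq:log}
\int_{a}^{b}\Phi_{X}(t)\,dt=\av{\log\frac{D_{b}}{D_{a}}}.
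\end{equation}
If $X$ is nondegenerate with constant $c$, then for every $t>0$
\begin{equation}\label{eq:PhiF}
F_{X}'(t)+\frac1t=\Phi_{X}(t)\leq\frac{1}{ct},
\end{equation}
and hence $E(\varphi,X)=N(\varphi)+\Delta(\varphi,X)$.
\end{lemma}

\begin{proof}
A jump of $U$ larger than $a$ would make $\Phi_{X}(a)$ infinite. So $X$ is constant on no interval longer than $a$, and $D_{a}>0$ almost everywhere.

The left-hand side of (\ref{eq:log}) is $E(\rho_{a,b},X)$. The number $\rho_{a,b}(U(y)-U(x))$ is the measure of the set of all $s$ such that $U(x)<s$ and $s+a<U(y)<s+b$. We thus obtain a triple integral whose integrand is invariant when $x$, $y$ and $s$ are all translated by $T$. We can therefore restrict $s$, instead of $x$, to $(0,T)$. For almost every $s$ the integral in the other two variables is
\[
\int_{-\infty}^{X(s)}dx\int_{X(s+a)}^{X(s+b)}\frac{dy}{(y-x)^{2}}=\log\frac{D_{b}(s)}{D_{a}(s)},
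\]
which proves (\ref{eq:log}). In the nondegenerate case, $U(y)-U(x)>t$ implies $y-x\geq ct$, so that $\Phi_{X}(t)\leq1/(ct)$. The equality in (\ref{eq:PhiF}) follows from (\ref{eq:log}) by right-continuity.
\end{proof}

If $X$ is regular, we can differentiate under the mean. Since the derivative of the periodic function $\log D_{t}$ has mean zero, we find
\begin{equation}\label{eq:F'}
F_{X}'(t)+\frac1t=\av{\frac{X'(s+t)}{D_{t}(s)}}=\av{\frac{X'(s)}{D_{t}(s)}}.
\end{equation}

\begin{lemma}[Regularization]\label{lemma:reg}
The infimum of $E(\varphi,X)$ over regular profiles is $m(\varphi)$.
\end{lemma}

\begin{proof}
Let $E(\varphi,X)<+\infty$. Suppose that some profiles $X_{n}$ satisfy, for a fixed constant $C$,
\begin{equation}\label{eq:approx}
\int_{a}^{b}\Phi_{X_{n}}\to\int_{a}^{b}\Phi_{X},\qquad\Phi_{X_{n}}(a)\leq\Phi_{X}(a)+\frac{C}{a}
\end{equation}
whenever $a<b$ and $\Phi_{X}(a)<+\infty$. Fix $\lambda>1$. By monotonicity, $\Phi_{X_{n}}(\lambda t)$ is at most the average of $\Phi_{X_{n}}$ over $(t,\lambda t)$, and so its limsup is at most $\Phi_{X}(t)$. The profile $X_{n}(\lambda s)/\lambda$ has energy $\lambda\int\Phi_{X_{n}}(\lambda t)\,d\varphi(t)$. By the reverse Fatou lemma, the limsup of these energies is at most $\lambda E(\varphi,X)$, and $\lambda$ can be taken close to $1$.

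We use this observation twice. First we take $X_{n}(s):=(nX(s)+s)/(n+1)$, which is nondegenerate. Since
\[
0\leq\log\frac{nD_{b}+b}{nD_{a}+a}\leq\log\frac{D_{b}}{D_{a}}+\log\frac{b}{a},
\]
both properties in (\ref{eq:approx}) follow from (\ref{eq:log}): the first by dominated convergence, the second by dividing by $b-a$ and letting $b\to a^{+}$.

We may therefore assume that $X$ is nondegenerate. Now we take mollifications $X_{n}$ of $X$. They are regular, and their increments lie between $ct$ and $t+T$. Hence (\ref{eq:approx}) follows from (\ref{eq:log}) and (\ref{eq:PhiF}).
\end{proof}

\begin{prop}[Value of the Gamma-limit]\label{prop:m}
For every $\varphi\in\cA$ and every $d$ we have $N(\varphi)K_{d}(\varphi)=m(\varphi)$.
\end{prop}

\begin{proof}
Let $B$ be the unit ball of $\re^{d}$.

\emph{Estimate from above.} Let $E(\varphi,X)<+\infty$. The functions $u_{\delta}(x):=\delta U(x_{1}/\delta)$ converge uniformly to $x_{1}$. The function $g(x):=\int_{\re}\varphi(|U(y)-U(x)|)(y-x)^{-2}dy$ is periodic with mean $2E(\varphi,X)$. Since $\int_{\re^{d-1}}(r^{2}+|z|^{2})^{-(d+1)/2}dz=G_{d}/(2r^{2})$, we obtain
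\[
\ld(\varphi,u_{\delta},B)\leq\frac{G_{d}}{2}\int_{B}g(x_{1}/\delta)\,dx\longrightarrow G_{d}\,E(\varphi,X)\,|B|.
\]
Theorem~\ref{thm:BN} gives $N(\varphi)K_{d}(\varphi)\leq E(\varphi,X)$.

\emph{Cost of a unit jump.} Let $I:=(-1,1)$, let $\delta_{n}\to0^{+}$, and let $v_{n}\to\mathbf{1}_{(0,1)}$ in $L^{1}(I)$. We claim that
\begin{equation}\label{eq:unit}
\liminf_{n\to+\infty}\Lambda_{\delta_{n}}(\varphi,v_{n},I)\geq2m(\varphi).
\end{equation}
Fix $\ep\in(0,1/2)$. We truncate $v_{n}$ between $\ep$ and $1-\ep$, and then rearrange it. By (\ref{eq:rearr}) the energy does not increase. For large $n$ the resulting function $w_{n}$ equals $\ep$ in $(-1,-1/2)$ and $1-\ep$ in $(1/2,1)$.

Put $T:=(1-2\ep)/\delta_{n}$, and extend $V:=w_{n}/\delta_{n}$ to $\re$ by $V(x+2)=V(x)+T$. Then $V(2x/T)$ is a profile with period $T$. Since $V$ is constant in $(1/2,3/2)$, a pair $x<1<y$ contributes to the energy only if $y-x\geq1/2$. Therefore
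\[
T\,m(\varphi)\leq\int_{-1}^{1}dx\int_{x}^{+\infty}\frac{\varphi(V(y)-V(x))}{(y-x)^{2}}\,dy\leq\frac{\Lambda_{\delta_{n}}(\varphi,v_{n},I)}{2\delta_{n}}+4\sup\varphi.
\]
We multiply by $2\delta_{n}$, and let $n\to+\infty$ and then $\ep\to0^{+}$. This proves (\ref{eq:unit}).

\emph{Estimate from below.} Take a recovery sequence $u_{n}$ for $\mathbf{1}_{B}$ in $\re^{d}$, along some $\delta_{n}\to0^{+}$, with $\sum_{n}\|u_{n}-\mathbf{1}_{B}\|_{L^{1}}<+\infty$. Polar coordinates give
\[
\Lambda_{\delta_{n}}(\varphi,u_{n},\re^{d})=\frac12\int_{\sn}d\sigma\int_{\sigma^{\perp}}\Lambda_{\delta_{n}}(\varphi,u_{n}(z+\,\cdot\,\sigma),\re)\,dz.
\]
For every $\sigma$ and almost every $z$, the sections converge in $L^{1}(\re)$. If $|z|<1$, the limit has two unit jumps. The one-dimensional energy is invariant under affine changes of variable, so by (\ref{eq:unit}) the liminf of the integrand is at least $4m(\varphi)$. The unit ball of $\sigma^{\perp}$ has measure $G_{d}/2$. Fatou's lemma then gives
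\[
G_{d}N(\varphi)K_{d}(\varphi)\,\mathcal{H}^{d-1}(\sn)\geq G_{d}\,m(\varphi)\,\mathcal{H}^{d-1}(\sn).\qedhere
\]
\end{proof}

\section{A telescopic inequality}\label{sec:tele}

In this section $X$ is a regular profile. We write $F:=F_{X}$ and $e(r):=F(1)-F(r)$. Since $D_{a+b}(s)=D_{a}(s)+D_{b}(s+a)$, the concavity of the logarithm gives
\begin{equation}\label{eq:super}
(a+b)F(a+b)\geq aF(a)+bF(b)\qquad\forall a,b>0.
\end{equation}
In particular, for every integer $n\geq2$,
\begin{equation}\label{eq:ramp}
\Delta(\rho_{a,na},X)=F(na)-F(a)\geq0.
\end{equation}

\begin{lemma}[Monotone weights]\label{lemma:weights}
Let $w:(0,1)\to[0,+\infty)$ be nonincreasing, with $rw(r)$ bounded.

Then $\int_{0}^{1}w(r)\,r\,e(r)\,dr\geq0$.
\end{lemma}

\begin{proof}
By superposition it suffices to show that $I(a):=\int_{0}^{a}re(r)\,dr$ is nonnegative in $[0,1]$. By (\ref{eq:super}) the function $f(r):=re(r)$ is subadditive, and $f(1)=0$. For $a\geq1/2$, the inequality $f(r)+f(1-r)\geq0$ gives $I(a)\geq I(1-a)$. For $a\leq1/2$, the inequality $2f(r)\geq f(2r)$ gives $I(a)\geq I(2a)/4$. Hence $\min I\geq\frac14\min I$, that is, $\min I\geq0$.
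\end{proof}

\begin{prop}[Lower bounds for the derivative]\label{prop:tele}
Every regular profile satisfies
\begin{equation}\label{eq:tele}
F'(1)+\sum_{j\geq1}2^{-j}e(2^{-j})\geq0,\qquad\log2\cdot F'(1)+\int_{0}^{1}e(r)\,dr\geq0.
\end{equation}
\end{prop}

\begin{proof}
Let $x_{0},x_{1},x_{2},x_{3}$ be the values of $X$ at $s$, $s+r$, $s+r+1$, $s+2r+1$. Ptolemy's identity reads
\[
(x_{2}-x_{0})(x_{3}-x_{1})=(x_{3}-x_{0})(x_{2}-x_{1})+(x_{1}-x_{0})(x_{3}-x_{2}).
\]
We divide by $(1+r)^{2}=(1+2r)+r^{2}$, use the concavity of the logarithm, and take the mean in $s$. We obtain
\[
2(1+r)^{2}F(1+r)\geq(1+2r)\bigl(F(1+2r)+F(1)\bigr)+2r^{2}F(r).
\]
In terms of $q(r):=(F(1+r)-F(1))/r$, this says that
\[
(1+r)^{2}q(r)\geq(1+2r)q(2r)-re(r).
\]
Let $P(r):=\prod_{k\geq0}(1+2^{-k}r)^{-1}$, so that $P(r)=(1+2r)P(2r)$. Multiplying by $P(r)$ we find
\[
P(r)(1+r)^{2}q(r)\geq P(2r)(1+2r)^{2}q(2r)-rP(r)e(r).
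\]
We sum over $r=r_{j}:=2^{-j}\tau$ with $j\geq1$. The sum telescopes, and for every $\tau>0$ we get
\begin{equation}\label{eq:tau}
F'(1)\geq P(\tau)(1+\tau)^{2}q(\tau)-\sum_{j\geq1}r_{j}P(r_{j})e(r_{j}).
\end{equation}
The first inequality in (\ref{eq:tele}) follows by taking $\tau=1$. Indeed $P\leq1$, while $q(1)$ and all $e(2^{-j})$ are nonnegative by (\ref{eq:ramp}).

For the second one we take $\tau=1+r$ with $r\in(0,1)$. From (\ref{eq:super}) we have $(2+r)F(2+r)\geq2F(1)+rF(r)$, namely $(1+r)(2+r)q(1+r)\geq-re(r)$. Integrating (\ref{eq:tau}) over $(1,2)$ against $d\tau/\tau$, we deduce that
\[
\log2\cdot F'(1)+\int_{0}^{1}e(r)\,dr\geq\int_{0}^{1}w(r)\,r\,e(r)\,dr,
\]
where
\[
w(r):=\frac{1-P(r)}{r}-S(r),\qquad S(r):=\frac{(2+r)P(1+r)}{(1+r)^{2}}=\frac{P((1+r)/2)}{(1+r)^{2}}.
\]
Since $P(1)\leq1/2$, we have $w(1)>0$. By Lemma~\ref{lemma:weights} it remains to check that $w'\leq0$ in $(0,1)$. We have $P''(x)\geq P(x)\bigl(\sum_{k\geq0}(2^{k}+x)^{-1}\bigr)^{2}\geq4P(x)/(1+x)^{2}$, and the last function is decreasing. Hence
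\[
\frac{d}{dr}\,\frac{1-P(r)}{r}=-\int_{0}^{1}xP''(xr)\,dx\leq-\frac{2P(r)}{(1+r)^{2}}.
\]
Comparing the two products factor by factor gives $P((1+r)/2)\leq\frac{2(1+r)}{3+r}P(r)$. Therefore
\[
-S'(r)=S(r)\Bigl(\frac{2}{1+r}+\sum_{k\geq1}\frac{1}{2^{k}+1+r}\Bigr)\leq S(r)\,\frac{3+r}{1+r}\leq\frac{2P(r)}{(1+r)^{2}}.
\]
The last two estimates add up to $w'\leq0$.
\end{proof}

The series in (\ref{eq:tele}) comes from an interaction law:
\begin{equation}\label{eq:zeta}
\zeta:=\sum_{j\geq1}2^{-j}\rho_{2^{-j},1}\qquad\text{satisfies}\qquad\Delta(\zeta,X)=\sum_{j\geq1}2^{-j}e(2^{-j}).
\end{equation}
This law is continuous, has slope $2^{z}$ in $(2^{z-1},2^{z})$ for $z\leq0$, and is constant in $[1,+\infty)$. In particular $\zeta(t)\leq t^{2}$.

\section{Cost of plateaus}\label{sec:plateaus}

A plateau of a monotone function is a jump of its inverse. We first construct a cheap one by truncating the configuration of Dyson~\cite{Dyson}. For $x>-1$ we set $\Psi(x):=x-\log(1+x)\geq0$.

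\begin{lemma}[An almost optimal plateau]\label{lemma:dyson}
Let $\eta\in(0,1)$. There is a compactly supported $Z:\re\to\re$, Lipschitz continuous on each side of the origin, with an upward jump $2(1-\eta)^{2}$ at the origin and difference quotients at least $-1+\eta$, such that
\[
G(\tau):=\int_{\re}\Psi\left(\frac{Z(s+\tau)-Z(s)}{\tau}\right)ds\qquad\text{satisfies}\qquad\int_{0}^{+\infty}G(\tau)\,d\tau\leq\frac{\pi^{2}}{4}.
\]
Moreover, $G$ is bounded and locally Lipschitz in $(0,+\infty)$, with $|G'(\tau)|\leq C/\tau$.
\end{lemma}

\begin{proof}
We first compute the integral for $Z_{0}(s):=\sgn(s)\sqrt{1+s^{2}}-s$. For $u,v>0$, the difference quotient of $s+Z_{0}(s)$ between $\pm\sinh u$ and $\pm\sinh v$ is $\tanh\frac{u+v}{2}$ if the signs agree, and $\coth\frac{u+v}{2}$ otherwise. The logarithms therefore cancel, and the integral equals
\begin{multline*}
\int_{0}^{+\infty}\!\!\int_{0}^{+\infty}\Bigl(\tanh\frac{u+v}{2}+\coth\frac{u+v}{2}-2\Bigr)\cosh u\cosh v\,du\,dv\\
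=\int_{0}^{+\infty}\frac{2e^{-y}}{\sinh y}\cdot\frac{y\cosh y+\sinh y}{2}\,dy=2\sum_{k\geq0}\frac{1}{(2k+1)^{2}}=\frac{\pi^{2}}{4}.
\end{multline*}
Now let $Z:=(1-\eta)\sgn(Z_{0})(|Z_{0}|-\eta)_{+}$. Each difference quotient is multiplied by a factor in $[0,1-\eta]$, and this does not increase $\Psi$. The last assertion holds because $Z$ has bounded variation and $\Psi$ is Lipschitz in $[-1+\eta,+\infty)$.
\end{proof}

We turn to estimates from below. A \emph{cell} is an increasing bi-Lipschitz map $Y$ of $[0,1]$ onto itself. We write $f[I]$ for the increment of a function $f$ over an interval $I$. For compactly supported $f$ we set
\[
\|f\|^{2}:=\frac12\iint_{\re^{2}}\frac{(f(x)-f(y))^{2}}{(x-y)^{2}}\,dx\,dy=\frac12\int_{\re}|\xi||\widehat f(\xi)|^{2}\,d\xi,
\]
where $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$. Given a cell $Y$, let $w(x):=Y^{-1}(x)-x$ in $[0,1]$, and $w:=0$ elsewhere. We define the logarithmic energy and the dyadic energy of $Y$ as
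\[
\cL(Y):=\|w\|^{2}=-\iint\log|x-y|\,w'(x)w'(y)\,dx\,dy,\qquad\cD(Y):=\sum_{I}|I|^{2}\,\Psi\Bigl(\frac{Y[I]}{|I|}-1\Bigr),
\]
where the sum runs over the dyadic subintervals of $[0,1]$.

The next lemma is in the spirit of the known estimates of gap lengths by Dirichlet integrals for comb mappings (see~\cite{KK}).

\begin{lemma}[Cost of many plateaus]\label{lemma:many}
Let $Y$ be a cell, and let $\mathcal F$ be a family of non-overlapping subintervals of $[0,1]$.

Then
\[
\cL(Y)\geq\sum_{I\in\mathcal F}\Bigl(\frac{\pi^{2}}{8}Y[I]^{2}-\pi\,Y[I]\,|I|\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is finite. If $Y(I)$ has endpoints $a<b$, let $\phi_{I}(x):=\sqrt{((x-a)(b-x))_{+}}$. It is classical that $(-\partial_{x}^{2})^{1/2}\phi_{I}=1$ in $(a,b)$. Hence $\|\phi_{I}\|^{2}=\pi\int\phi_{I}=\pi^{2}Y[I]^{2}/8$. Moreover,
\[
-\int w'\phi_{I}=\int\phi_{I}-\int_{I}\phi_{I}(Y(\sigma))\,d\sigma\geq\frac{\pi}{8}Y[I]^{2}-\frac12Y[I]\,|I|.
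\]
The functions $\phi_{I}$ are nonnegative and their supports do not overlap, so their scalar products for $\|\cdot\|$ are nonpositive. Thus $\phi:=\sum\phi_{I}$ satisfies $\|\phi\|^{2}\leq\sum\|\phi_{I}\|^{2}$. Finally, Plancherel's formula gives $\|w\|^{2}\geq-2\pi\int w'\phi-\|\phi\|^{2}$, and the conclusion follows.
\end{proof}

For two cells $Y(\sigma)=\sigma+Z(\sigma)$ and $\widetilde Y(\sigma)=\sigma+\widetilde Z(\sigma)$ we consider the signed area
\[
\cB(Y,\widetilde Y):=\int_{0}^{1}\widetilde Z\,dZ=\frac12\iint_{[0,1]^{2}}\sgn(\sigma-\tau)\,dZ(\sigma)\,d\widetilde Z(\tau).
\]

\begin{lemma}[Splitting of the signed area]\label{lemma:split}
Let $\eta>0$. There are a constant $C_{\eta}$ and, for each dyadic interval $I$, two Borel functions $f_{I}^{\pm}$ on the set of cells, such that all cells $Y$ and $\widetilde Y$ satisfy
\begin{equation}\label{eq:f}
\sum_{I}\bigl(f_{I}^{+}(Y)^{2}+f_{I}^{-}(Y)^{2}\bigr)\leq C_{\eta}\cD(Y),
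\end{equation}
\begin{equation}\label{eq:split}
\Bigl|\cB(Y,\widetilde Y)-\frac12\sum_{I}\bigl(f_{I}^{+}(Y)f_{I}^{-}(\widetilde Y)-f_{I}^{-}(Y)f_{I}^{+}(\widetilde Y)\bigr)\Bigr|\leq\Bigl(\frac{2}{\pi^{2}}+\eta\Bigr)\bigl(\cL(Y)+\cL(\widetilde Y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a large $M$. We call a dyadic interval $I$ \emph{good} for $Y$ if $Y[I']\leq M|I'|$ for every dyadic $I'\supseteq I$. Let $I^{-}$ and $I^{+}$ be the left and the right half of $I$. We set $f_{I}^{\pm}(Y):=Z[I^{\pm}]$ if $I$ is good for $Y$, and $f_{I}^{\pm}(Y):=0$ otherwise. If $I$ is good, then $Y[I^{\pm}]\leq2M|I^{\pm}|$. Since $x^{2}\leq C_{M}\Psi(x)$ for $x\in(-1,2M]$, we obtain (\ref{eq:f}).

Let $\mathcal F$ be the family of maximal dyadic intervals with $\max\{Y[I],\widetilde Y[I]\}>M|I|$. Up to a null set, $[0,1]^{2}$ is the disjoint union of the squares $I^{2}$ with $I\in\mathcal F$, and of the squares $I^{+}\times I^{-}$ and $I^{-}\times I^{+}$ with $I$ good for both cells. The contribution of the latter squares to $\cB$ is exactly the series in (\ref{eq:split}).

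Put $\Sigma:=\sum_{\mathcal F}(Y[I]^{2}+\widetilde Y[I]^{2})$. By the definition of $\mathcal F$,
\[
\sum_{\mathcal F}|I|(Y[I]+\widetilde Y[I])\leq\frac{2\Sigma}{M},\qquad\sum_{\mathcal F}|I|^{2}\leq\frac{\Sigma}{M^{2}}.
\]
Hence the left-hand side of (\ref{eq:split}) is at most
\[
\frac12\sum_{\mathcal F}(Y[I]+|I|)(\widetilde Y[I]+|I|)\leq\Bigl(\frac14+\frac2M\Bigr)\Sigma,
\]
while Lemma~\ref{lemma:many} gives $\cL(Y)+\cL(\widetilde Y)\geq(\pi^{2}/8-2\pi/M)\Sigma$. It suffices to choose $M$ large in terms of $\eta$.
\end{proof}

We also need a rough bound for the quantity
\begin{equation}\label{eq:gamma}
\gamma(Y,\widetilde Y):=\int_{0}^{1}\widetilde Y\,dY-\frac12=\int_{0}^{1}\widetilde Z\,d\sigma-\int_{0}^{1}Z\,d\sigma+\cB(Y,\widetilde Y).
\end{equation}
Since $w$ vanishes outside $[0,1]$, we have $(\int Z)^{2}=(\int w)^{2}\leq\int w^{2}\leq\cL(Y)$. Moreover $|\cB|\leq2$, so that $\cB^{2}\leq2|\cB|$. Lemma~\ref{lemma:split} with $\eta=1$ then provides an absolute constant $C_{0}$ such that
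\begin{equation}\label{eq:rough}
\gamma(Y,\widetilde Y)^{2}\leq C_{0}\bigl(\cL(Y)+\cD(Y)+\cL(\widetilde Y)+\cD(\widetilde Y)\bigr).
\end{equation}

\section{Compensation of jumps}\label{sec:comp}

Let $X$ be a regular profile, with $F$ and $e$ as in Section~\ref{sec:tele}. For $s\in\re$ and $j\in\z$ we set
\[
Y_{s}(\sigma):=\frac{X(s+\sigma)-X(s)}{X(s+1)-X(s)},\qquad a_{j}(s):=D_{1}(s+j),\qquad y_{j}:=\log\frac{a_{j+1}}{a_{j}}.
\]
The cells $Y_{s}$ describe $X$ below the unit scale. The number $\cQ:=\av{\min\{1,y_{0}^{2}\}}$ measures its oscillation at the unit scale. We control these objects by means of the law $\zeta$ of (\ref{eq:zeta}) and of two more continuous laws.

The first one, $\chi$, is constant in $[1,+\infty)$ and satisfies
\[
\chi(0)=\chi'(0)=0,\qquad\chi''(t)=2+2t-4t\log t\quad\text{in }(0,1).
\]
Note that $\chi(t)/t^{2}\to1$ as $t\to0^{+}$. The second one depends on a positive integer $R$ and vanishes in $[0,R]$:
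\[
\omega_{R}:=R\,\rho_{R,2R+1}+(R+1)\,\rho_{R+1,2R+1}.
\]

\begin{lemma}[Small scales]\label{lemma:small}
We have $\av{\cD(Y_{s})}=\Delta(\zeta,X)$ and $\av{\cL(Y_{s})}\leq\Delta(\chi,X)$.
\end{lemma}

\begin{proof}
For every interval $I\subseteq[0,1]$ we have
\begin{equation}\label{eq:mean}
\av{-\log(Y_{s}[I]/|I|)}=e(|I|).
\end{equation}
In each dyadic generation the numbers $Y_{s}[I]/|I|-1$ add up to zero. The first statement thus follows from (\ref{eq:mean}) and (\ref{eq:zeta}).

Let $h(x):=\int_{0}^{1}\log|x-y|\,dy=x\log x+(1-x)\log(1-x)-1$. Expanding $w'=(Y^{-1})'-1$ and changing variables, we find
\[
\cL(Y)=-\iint_{[0,1]^{2}}\log\frac{Y(\sigma)-Y(\tau)}{\sigma-\tau}\,d\sigma\,d\tau+2\int_{0}^{1}\bigl(h(Y(\sigma))-h(\sigma)\bigr)\,d\sigma.
\]
The function $\kappa(x):=x(1-\log x)$ is increasing in $(0,1)$. For $x,\sigma\in(0,1)$ we have
\[
x\log x-\sigma\log\sigma\leq2(x-\sigma)-\kappa(\sigma)\log(x/\sigma),
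\]
because the right-hand side minus the left-hand side vanishes at $x=\sigma$ and has derivative $(\kappa(x)-\kappa(\sigma))/x$. Adding the same inequality for $1-x$ and $1-\sigma$, we get
\[
h(x)-h(\sigma)\leq-\kappa(\sigma)\log\frac{x}{\sigma}-\kappa(1-\sigma)\log\frac{1-x}{1-\sigma}.
\]
By (\ref{eq:mean}) and an integration by parts we conclude that
\[
\av{\cL(Y_{s})}\leq\int_{0}^{1}\bigl(2(1-r)+4\kappa(r)\bigr)e(r)\,dr=\int_{0}^{1}\chi''(r)e(r)\,dr=\Delta(\chi,X).\qedhere
\]
\end{proof}

\begin{lemma}[Unit scale]\label{lemma:unit}
We have $\cQ\leq C_{R}\,\Delta(\omega_{R},X)$, where $C_{R}$ depends only on $R$.
\end{lemma}

\begin{proof}
Consider the distance $\operatorname{dist}(u,v):=\min\{1,|\log(u/v)|\}$ on $(0,+\infty)$. For positive functions of $s$, we write $u\approx v$ if $\av{\operatorname{dist}(u,v)^{2}}\leq C\Delta(\omega_{R},X)$ with $C$ depending only on $R$. This relation is transitive and invariant under translations. We must show that $a_{0}\approx a_{1}$.

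The expression
\[
(2R+1)\log\frac{Ru+(R+1)v}{2R+1}-R\log u-(R+1)\log v
\]
is a convex function of $\log(u/v)$, with a nondegenerate minimum equal to $0$ at the origin. It is therefore at least $c_{R}\operatorname{dist}(u,v)^{2}$. Let $u$ and $v$ be the mean slopes of $X$ on two adjacent intervals of lengths $R$ and $R+1$, placed in either order. Then the mean of this expression is $\Delta(\omega_{R},X)$, and so $u\approx v$. Both are also equivalent to the mean slope on the union, which lies between them.

Let $A_{i,j}$ be the mean slope of $X$ in $[s+i,s+j]$. Splitting $[-R,R+1]$ first at $0$ and then at $1$, we get
\[
A_{-R,0}\approx A_{0,R+1}\approx A_{-R,1}\approx A_{1,R+1}.
\]
Since $a_{0}=(R+1)A_{0,R+1}-RA_{1,R+1}$ and the distance is bounded, we have $\operatorname{dist}(a_{0},A_{1,R+1})\leq C\operatorname{dist}(A_{0,R+1},A_{1,R+1})$. Hence $a_{0}$ is equivalent to these four functions. We translate $A_{-R,0}\approx A_{-R,1}$ by $R+1$, and $A_{0,R+1}\approx a_{0}$ by $1$. This gives $a_{0}\approx A_{1,R+1}\approx A_{1,R+2}\approx a_{1}$.
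\end{proof}

\begin{prop}[Compensation of jumps at integer points]\label{prop:comp}
For every $\eta>0$ there is a constant $M_{\eta}$ with the following property. Let $R$ be a positive integer, let $p_{1},\ldots,p_{n}$ be nonnegative numbers with sum $1$, and let
\[
\mu:=\sup_{\xi\in\re}\Bigl|\sum_{k=1}^{n}p_{k}\sin(k\xi)\Bigr|.
\]

Then, if $A$ is large enough, the law
\begin{equation}\label{eq:law}
\varphi:=\sum_{k=1}^{n}p_{k}k^{2}\varphi_{k}+\Bigl(\frac{4}{\pi^{2}}+\eta\Bigr)\chi+(\eta+M_{\eta}\mu)\,\zeta+A\,\omega_{R}
\end{equation}
satisfies $\Delta(\varphi,X)\geq0$ for every regular profile $X$.
\end{prop}

\begin{proof}
Set $\eta':=\eta/(2+2C_{0})$. No constant below depends on $X$.

\emph{A single jump.} Fix $k\geq1$, and put
\[
\gamma_{k}(s):=\gamma(Y_{s},Y_{s+k}),\qquad c:=\frac{a_{0}}{2}+a_{1}+\ldots+a_{k-1}+\frac{a_{k}}{2}.
\]
In the last mean in (\ref{eq:F'}) we replace $s$ by $s+\sigma$ and integrate over $\sigma\in(0,1)$. Using twice the convexity of $1/x$, we obtain
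\[
F'(k)+\frac1k=\av{\int_{0}^{1}\frac{a_{0}\,dY_{s}(\sigma)}{D_{k}(s)+a_{k}Y_{s+k}(\sigma)-a_{0}Y_{s}(\sigma)}}\geq\av{\frac{a_{0}}{c+a_{k}\gamma_{k}}}\geq\av{\frac{a_{0}}{c}-\frac{a_{0}a_{k}}{c^{2}}\gamma_{k}}.
\]
The other mean in (\ref{eq:F'}) gives the same bound with $a_{0}$ and $a_{k}$ exchanged, because $\int Y_{s}\,dY_{s+k}=1/2-\gamma_{k}$. Averaging the two bounds, we find
\[
F'(k)\geq-\frac{\av{\gamma_{k}}}{k^{2}}+\av{g_{1}}-\av{g_{2}\gamma_{k}},\qquad g_{1}:=\frac{a_{0}+a_{k}}{2c}-\frac1k,\quad g_{2}:=\frac{a_{0}a_{k}}{c^{2}}-\frac{1}{k^{2}}.
\]

Both $g_{1}$ and $g_{2}$ are bounded smooth functions of $(y_{0},\ldots,y_{k-1})\in\re^{k}$ that vanish at the origin. Let $\bar y_{j}$ be the truncation of $y_{j}$ to $[-1,1]$, and let $\lambda_{j}$ be the partial derivatives of $g_{1}$ at the origin. On the whole of $\re^{k}$ we have
\[
\Bigl|g_{1}-\sum_{j}\lambda_{j}\bar y_{j}\Bigr|+g_{2}^{2}\leq C_{k}\sum_{j}\bar y_{j}^{2}.
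\]
Reversing the order of $a_{0},\ldots,a_{k}$ does not change $g_{1}$. Hence $g_{1}(y,\ldots,y)$ is even in $y$, and $\sum\lambda_{j}=0$. The functions $\bar y_{j}$ are translates of each other, so the linear term has mean zero. Therefore $|\av{g_{1}}|+\av{g_{2}^{2}}\leq kC_{k}\cQ$, and Young's inequality gives
\begin{equation}\label{eq:one}
k^{2}F'(k)\geq-\av{\gamma_{k}}-\eta'\av{\gamma_{k}^{2}}-C_{k,\eta}\,\cQ.
\end{equation}

\emph{Sum over the jumps.} From (\ref{eq:gamma}) and (\ref{eq:rough}) we know that
\[
\av{\gamma_{k}}=\av{\cB(Y_{s},Y_{s+k})},\qquad\av{\gamma_{k}^{2}}\leq2C_{0}\av{\cL(Y_{s})+\cD(Y_{s})}.
\]
We apply Lemma~\ref{lemma:split} with $\eta'$, and we regard $f_{I}^{\pm}(Y_{s})$ as periodic functions of $s$. The operator
\[
\mathcal Tf(s):=\frac12\sum_{k=1}^{n}p_{k}\bigl(f(s+k)-f(s-k)\bigr)
\]
has Fourier multiplier $i\sum p_{k}\sin(k\xi)$. Its norm on periodic $L^{2}$ functions is thus at most $\mu$, whatever the period. Hence
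\begin{align*}
\sum_{k}p_{k}\av{\gamma_{k}}&\leq\Bigl(\frac{4}{\pi^{2}}+2\eta'\Bigr)\av{\cL(Y_{s})}+\sum_{I}\av{f_{I}^{+}\,\mathcal Tf_{I}^{-}}\\
&\leq\Bigl(\frac{4}{\pi^{2}}+2\eta'\Bigr)\av{\cL(Y_{s})}+\mu\,C_{\eta'}\av{\cD(Y_{s})}.
\end{align*}
With $M_{\eta}:=C_{\eta'}$, inequality (\ref{eq:one}) now yields
\[
\sum_{k}p_{k}k^{2}F'(k)\geq-\Bigl(\frac{4}{\pi^{2}}+\eta\Bigr)\av{\cL(Y_{s})}-(\eta+M_{\eta}\mu)\av{\cD(Y_{s})}-\max_{k\leq n}C_{k,\eta}\cdot\cQ.
\]
Since $F'(k)=\Delta(\varphi_{k},X)$, Lemmas~\ref{lemma:small} and~\ref{lemma:unit} complete the proof.
\end{proof}

\section{Proof of our main results}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:formula}}

The formula follows from Proposition~\ref{prop:m}, Lemma~\ref{lemma:reg} and Lemma~\ref{lemma:log}. The last statement follows because $\Delta(\varphi,X)=0$ when $X$ is the identity.\qed

\medskip
The quantity $\Delta$ is linear in $\varphi$, and $\lambda\,\Delta(\varphi(\cdot/\lambda),X)=\Delta(\varphi,X(\lambda\,\cdot)/\lambda)$. Consequently, an admissible law has no gap if it is a positive superposition of horizontal rescalings of laws without gap.

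\subsubsection*{Proof of Theorem~\ref{thm:jumps} -- Statement~(1)}

Let $\varphi$ have no gap, and let $t_{1},\ldots,t_{r}$ be its jump points. We may assume that $r\geq1$. Fix $\alpha>\alpha(\varphi)$ and $\eta\in(0,1)$. Let $Z$ and $G$ be given by Lemma~\ref{lemma:dyson}, and let $L:=2(1-\eta)^{2}$. All derivatives below are right derivatives.

\emph{The test profiles.} The group generated by $t_{1},\ldots,t_{r}$ is free abelian of finite rank. Taking a large cube with respect to a basis, we find a finite set $S\subseteq\re$, with $n$ elements, such that
\begin{equation}\label{eq:folner}
\#\{p\in S:p+t_{i}\in S\}\geq(1-\eta)n\qquad\forall i\in\{1,\ldots,r\}.
\end{equation}
Choose $T>\operatorname{diam}S$, and let $S':=S+T\z$. Choose $h\in(0,\min t_{i})$ such that distinct points of $S'$ are at distance at least $2h$, and $\varphi(t)\leq\alpha t^{2}$ in $[0,h]$. For small $\ep>0$ the function
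\[
X_{\ep}(s):=s+W(s),\qquad W(s):=\sum_{p\in S'}\ep Z\Bigl(\frac{s-p}{\ep}\Bigr),
\]
is a nondegenerate profile. By Theorem~\ref{thm:formula} we have $\Delta(\varphi,X_{\ep})\geq0$.

The difference quotient $W_{t}(s):=(W(s+t)-W(s))/t$ has mean zero. Hence $F_{\ep}:=F_{X_{\ep}}$ satisfies $TF_{\ep}(t)=-\int_{0}^{T}\Psi(W_{t})\,ds$.

\emph{Long range.} For $t\geq h$ the functions $W_{t}$ are uniformly $O(\ep)$, and $t\mapsto W_{t}\in L^{1}(0,T)$ is Lipschitz with constant $O(\ep)$. Replacing $\Psi(x)$ by $x^{2}/2$ therefore changes $F_{\ep}$ in $[h,+\infty)$ by a function with Lipschitz constant $O(\ep^{3})$. Setting $H(\tau):=\int Z(s)Z(s+\tau)\,ds$, we have
\[
\frac{t^{2}}{2}\int_{0}^{T}W_{t}^{2}\,ds=n\ep^{3}H(0)-\ep^{3}\sum_{p\in S,\,q\in S'}H\Bigl(\frac{t+p-q}{\ep}\Bigr).
\]
The function $H$ is Lipschitz with compact support, so at most $n$ terms of the sum are nonzero. It follows that
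\[
\frac{T}{\ep^{2}}F_{\ep}'(t)=\frac{1}{t^{2}}\sum_{p\in S,\,q\in S'}H'\Bigl(\frac{t+p-q}{\ep}\Bigr)+O(\ep)\qquad\text{uniformly for }t\geq h.
\]
We have $H'(0)=-L^{2}/2$, because $2H(0)-2H(\tau)=\int(Z(s+\tau)-Z(s))^{2}ds=L^{2}\tau+o(\tau)$ as $\tau\to0^{+}$. Thus, for every $t\geq h$, the sum converges boundedly to $-L^{2}/2$ times the number of pairs with $q-p=t$. By dominated convergence and (\ref{eq:folner}),
\begin{equation}\label{eq:long}
\lim_{\ep\to0^{+}}\frac{T}{n\ep^{2}}\int_{[h,+\infty)}F_{\ep}'\,d\varphi\leq-\ell,\qquad\text{where }\ell:=(1-\eta)\frac{L^{2}}{2}\cJ(\varphi).
\end{equation}

\emph{Short range.} For $t<h$ and small $\ep$, different copies of $Z$ do not interact, and so $TF_{\ep}(t)=-n\ep\,G(t/\ep)$. Since $\Delta(\varphi,X_{\ep})\geq0$, we deduce from (\ref{eq:long}) that
\begin{equation}\label{eq:short}
\liminf_{\ep\to0^{+}}\Bigl(-\frac{1}{\ep^{2}}\int_{(0,h)}G'(t/\ep)\,d\varphi(t)\Bigr)\geq\ell.
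\end{equation}

\emph{Average over the scales.} Let us set
\[
\Theta(\tau):=\int_{0}^{\tau}G(x)\,dx-\tau G(\tau),\qquad V(\ep):=\int_{(0,h)}\frac{\Theta(t/\ep)}{t^{2}}\,d\varphi(t).
\]
We have $\Theta'(\tau)=-\tau G'(\tau)$, which is bounded. By Fubini's theorem $V$ is locally absolutely continuous, and the quantity in (\ref{eq:short}) equals $-\ep V'(\ep)$ for almost every $\ep$. Hence $\liminf_{\ep\to0^{+}}V(\ep)/|\log\ep|\geq\ell$.

On the other hand, $\Theta(\tau)\leq\min\{C\tau,\pi^{2}/4\}$ by Lemma~\ref{lemma:dyson}. The function $t^{-2}\min\{Ct/\ep,\pi^{2}/4\}$ is nonincreasing in $t$, and $\varphi(t)\leq\alpha t^{2}$ in $[0,h]$. Therefore
\[
V(\ep)\leq\int_{0}^{h}\frac{\min\{Ct/\ep,\pi^{2}/4\}}{t^{2}}\cdot2\alpha t\,dt=\frac{\pi^{2}}{2}\,\alpha\,|\log\ep|+O(1).
\]
We have proved that $2(1-\eta)^{5}\cJ(\varphi)=\ell\leq\pi^{2}\alpha/2$. It remains to let $\eta\to0^{+}$ and $\alpha\to\alpha(\varphi)$.\qed

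\subsubsection*{Proof of Theorem~\ref{thm:jumps} -- Statement~(2)}

Let $h_{n}:=\sum_{k\leq n}1/k$. We apply Proposition~\ref{prop:comp} with $R=1$ and $p_{k}:=1/(kh_{n})$. The partial sums of $\sum\sin(k\xi)/k$ are uniformly bounded, so $\mu\leq C/h_{n}$. Given $\eta>0$, we choose $n$ so large that $M_{\eta}\mu\leq\eta$.

By Theorem~\ref{thm:formula}, the law (\ref{eq:law}) has no gap. It satisfies
\[
\cJ(\varphi)=\sum_{k}p_{k}=1,\qquad\alpha(\varphi)\leq\frac{4}{\pi^{2}}+3\eta.
\]
Since $\eta$ is arbitrary, the proof is complete.\qed

\subsubsection*{Proof of Theorem~\ref{thm:shape}}

Let $k\geq b/a$ be an integer. We apply Proposition~\ref{prop:comp} with $\eta=1$, $R=k^{2}$, and all the weight on the index $k$, so that $\mu=1$. We evaluate the resulting law at $kt$ and divide it by $k^{2}$. Recall that $\chi$ and $\zeta$ are constant in $[1,+\infty)$, and that $\omega_{R}$ vanishes in $[0,R]$. We thus obtain a law $g$ without gap such that
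\[
g(t)=\varphi_{1}(t)+\frac{C}{k^{2}}\qquad\forall t\in[1/k,k],
\]
where $C$ does not depend on $k$.

Since $\psi(a)>0$, for large $k$ the number $c:=\psi(a)-Ck^{-2}(\psi(b)-\psi(a))$ is positive. Let us set
\[
\varphi(t):=\int_{[a,b)}g(t/\tau)\,d\psi(\tau)+c\,\rho_{1,2}(2t/a).
\]
This function belongs to $\cA$, and its jumps are those of $\psi$ in $[a,b)$. By (\ref{eq:ramp}) it is a superposition of laws without gap, and so it has no gap. For $t\in[a,b]$ we have
\[
\varphi(t)=\psi(t)-\psi(a)+\frac{C}{k^{2}}(\psi(b)-\psi(a))+c=\psi(t),
\]
as required.\qed

\subsubsection*{Proof of Theorem~\ref{thm:explicit}}

By (\ref{eq:tele}) and (\ref{eq:zeta}), the law $\varphi_{1}+\zeta$ has no gap. In the setting of statement~(1), consider the function
\[
\varphi(t)-\sum_{y\in\z}J_{y}\cdot(\varphi_{1}+\zeta)(2^{-y}t).
\]
It is continuous, and its slope in $(2^{z-1},2^{z})$ is $\sigma_{z}-2^{z}\sum_{y\geq z}4^{-y}J_{y}\geq0$. It is therefore a nonnegative combination of the ramps $\rho_{2^{z-1},2^{z}}$, which have no gap by (\ref{eq:ramp}). Hence $\varphi$ has no gap.

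As for statement~(2), an integration by parts gives
\[
\Delta(\psi_{J},X)=2\int_{0}^{1}e(r)\,dr+JF'(1)
\]
for every regular profile. This is nonnegative for $J=0$ by Lemma~\ref{lemma:weights} with $w(r)=1/r$, and for $J=2\log2$ by (\ref{eq:tele}). Hence it is nonnegative for all intermediate values. Finally, $\cJ(\psi_{J})=J$ and $\alpha(\psi_{J})=1$, so Theorem~\ref{thm:jumps} gives a gap when $J>\pi^{2}/4$.\qed

\section{Final remarks}\label{sec:final}

\paragraph{The second variation does not detect the gap}

One might hope to reduce the criterion of Theorem~\ref{thm:formula} to the Fourier condition obtained from the profiles $s+\ep\sin(\xi s)$ as $\ep\to0$. This is not possible. For these profiles $\Delta(\psi_{J},X)=\frac{\ep^{2}}{2}Q_{J}(\xi)+o(\ep^{2})$, where
\[
Q_{J}(\xi)=2\xi\int_{0}^{\xi}\frac{\sin x}{x}\,dx-4(1-\cos\xi)+J\,(2-2\cos\xi-\xi\sin\xi).
\]
We have $Q_{0}\geq0$ because $\psi_{0}$ has no gap, and the coefficient of $J$ is nonnegative in $[0,2\pi]$. For $\xi\geq2\pi$ the integral exceeds $7/5$, and so $Q_{5/2}(\xi)\geq(14/5-5/2)\xi$. Thus $Q_{5/2}\geq0$ everywhere. Nevertheless $\psi_{5/2}$ has a gap, since $5/2>\pi^{2}/4$.

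\paragraph{A class with explicit shape factors}

Let $\varphi\in\cA$ vanish in $[0,1]$ and be concave in $(1,+\infty)$. Let $\widehat\varphi\leq\varphi$ be its piecewise affine interpolation at the integers. Then $\widehat\varphi=\sum_{n\geq2}c_{n}\rho_{1,n}$ with $c_{n}\geq0$, and (\ref{eq:ramp}) gives $m(\varphi)\geq m(\widehat\varphi)=N(\widehat\varphi)$. Conversely, by (\ref{eq:log}) the profile $X(s)=\lfloor s\rfloor$ satisfies $E(\varphi,X)=E(\widehat\varphi,X)=\sum c_{n}\log n=N(\widehat\varphi)$. Hence
\[
K_{d}(\varphi)=N(\widehat\varphi)/N(\varphi).
\]
In particular, $\rho_{a,b}$ has no gap exactly when $b/a$ is an integer. So the grids that can replace the dyadic one in~\cite[Theorem~1.4]{AGP} are precisely those in which consecutive nodes have integer ratio.

\paragraph{Prescribed jumps}

Fix $\alpha>0$, finitely many points $t_{i}>0$, and sizes $J_{i}>0$. We ask for a law without gap that has exactly these jumps and satisfies $\alpha(\varphi)\leq\alpha$. Adding rescaled copies of $\psi_{2\log2}$ shows that one exists if $\sum J_{i}/t_{i}^{2}\leq2\log2\cdot\alpha$. By Theorem~\ref{thm:jumps}, none exists if $\sum J_{i}/t_{i}^{2}>\pi^{2}\alpha/4$, and this constant cannot be lowered.

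We do not know whether the necessary condition is sufficient for every configuration of jumps. The model case is the family $\psi_{J}$. The values of $J$ for which it has no gap form an interval $[0,J^{*}]$ with $2\log2\leq J^{*}\leq\pi^{2}/4$. Whether $J^{*}=\pi^{2}/4$ remains open.

\begin{thebibliography}{99}

\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. Optimal constants for a non-local approximation of Sobolev norms and total variation. \emph{Anal. PDE} \textbf{13} (2020), 595--625. arXiv:1708.01231.

\bibitem{AGP} C.~Antonucci, M.~Gobbino, N.~Picenni. On the gap between Gamma-limit and pointwise limit for a non-local approximation of the total variation. \emph{Anal. PDE} \textbf{13} (2020), 627--649. arXiv:1712.04413.

\bibitem{BN} H.~Brezis, H.-M.~Nguyen. Non-local functionals related to the total variation and connections with image processing. \emph{Ann. PDE} \textbf{4} (2018), Art.~9.

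\bibitem{BN-p} H.~Brezis, H.-M.~Nguyen. Non-local, non-convex functionals converging to Sobolev norms. arXiv:1909.02160.

\bibitem{BN-1} H.~Brezis, H.-M.~Nguyen. $\Gamma$-convergence of non-local, non-convex functionals in one dimension. arXiv:1909.02162.

\bibitem{Dyson} F.~J.~Dyson. Statistical theory of the energy levels of complex systems.~II. \emph{J. Math. Phys.} \textbf{3} (1962), 157--165.

\bibitem{GR} A.~M.~Garsia, E.~Rodemich. Monotonicity of certain functionals under rearrangement. \emph{Ann. Inst. Fourier} \textbf{24} (1974), 67--116.

\bibitem{GP} M.~Gobbino, N.~Picenni. Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms. arXiv:2311.05560.

\bibitem{KK} P.~Kargaev, E.~Korotyaev. A priori estimates for conformal mappings on complex plane with parallel slits. arXiv:math/0607814.

\bibitem{LYYYZ} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. Gamma-convergence of weak-type nonlocal functionals. arXiv:2610.07001.

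\bibitem{Ng} H.-M.~Nguyen. $\Gamma$-convergence, Sobolev norms, and BV functions. \emph{Duke Math. J.} \textbf{157} (2011), 495--533.

\end{thebibliography}

\end{document}
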